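\documentclass[10pt,twocolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\quant{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfh}{\mathsf{h}}

\begin{document}

\title{A One-Sided Proof of the Polarization of the R\'enyi Information Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
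In this paper, we give a short, self-contained proof of a theorem of Haghighatshoar and Abbe: under the Hadamard transform, the conditional R\'enyi information dimensions (RIDs) of an i.i.d.\ discrete-continuous source obey the recursion of the \textit{Binary Erasure Channel} (BEC), and hence polarize to $0$ and $1$. Two elementary facts about densities show that each conditional RID is at least the corresponding erasure probability. These lower bounds add up to the RID of the whole input, so all of them are equalities. The proof needs no rank formula, no exact chain rule for the RID, and no analysis of how the discrete part of the source is transformed. The same argument gives the two-terminal polarization theorem.
\end{abstract}

\section{Introduction}
For a real random variable $W$ and an integer $q\geq 2$, write $\quant{W}_q=\floor{qW}/q$. Given a random vector $S$, the upper and lower conditional \textit{R\'enyi Information Dimensions} (RIDs) of $W$ are
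\begin{align}
\ud(W|S)&=\limsup_{q\to\infty}\frac{H(\quant{W}_q|S)}{\log q},\\
\ld(W|S)&=\liminf_{q\to\infty}\frac{H(\quant{W}_q|S)}{\log q}.
\end{align}
When they agree, we write $d(W|S)$, and we omit $S$ if it is constant. The RID was introduced in \cite{renyi}, and Wu and Verd\'u \cite{WV} identified it as the optimal rate of almost lossless linear compression of discrete-continuous sources.

Haghighatshoar and Abbe \cite[Theorem 4]{HA} proved that if $X_1^N$ is the Hadamard transform of such a source, then the numbers $d(X_i|X_1^{i-1})$ are exactly the erasure probabilities in Ar{\i}kan's polarization of the \textit{Binary Erasure Channel} (BEC) \cite{arikan}. The main obstacle is that the conditioning variables are not quantized. Consequently, the chain rule for the RID is in general only an inequality, which can be strict \cite[Lemma 4 and Example 1]{GK}.

In this paper, we show that this inequality is enough. We bound each conditional RID from below and observe that the bounds leave no slack in their sum. The upper bounds and the existence of the limits then follow together. Apart from basic properties of entropy and of conditional distributions, the only outside result used is the convergence of bounded martingales.

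\subsection{Notation}
Logarithms are to base $2$. We write $[N]=\{1,\dots,N\}$, and $X_i^j$ for the column vector with entries $X_i,\dots,X_j$, empty if $i>j$. Vectors are quantized entry by entry. A \textit{cell} is an interval $[m/q,(m+1)/q)$ with $m$ an integer. Densities are with respect to Lebesgue measure, and a distribution is called continuous if it has one.

\subsection{Reminder on Earlier Proofs}
The proof in \cite{HA} first expresses the joint and conditional RIDs of arbitrary linear images of the source as expected ranks of random submatrices. It deduces an exact chain rule, computes one branch of the recursion by a rank identity, and obtains the other from the chain rule. Abbe and Wigderson \cite{AW} treat the rank recursion for Ar{\i}kan's kernel over any field; applying such a recursion to the RID still requires the rank formula. Independently of \cite{HA}, Li, Mahdavifar and Kang \cite{LMK} found the BEC recursion for an analog channel, with quantized conditioning variables.

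The work closest to ours is that of Yuan \textit{et al.} \cite{yuan}, who treat RID polarization on the way to a decoding theorem. They follow both the discrete and the continuous components of the conditional distributions through each Hadamard step. Under a second moment assumption, they identify the conditional RID with the average weight of the continuous component.

Our induction on two independent halves is Ar{\i}kan's, and is also used in \cite{HA,yuan}. From \cite{HA} we borrow the labels marking the continuous samples, and the use of a conserved sum. The density computations are standard, and the inequality for the sum is a version of \cite[Lemma 4]{GK}. Our contribution is the observation that lower bounds alone determine the answer. This removes the rank calculus of \cite{HA}. Compared with \cite{yuan}, it removes the discrete components, the conditioning on a sum with a discrete summand, and the exchange of limit and expectation.

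\section{R\'enyi Information Dimension}\label{sec:rid}
A random variable $Z$ is \textit{nonsingular} if its distribution is
\begin{align}\label{eq:mix}
p_Z=\delta\,p_c+(1-\delta)\,p_d,
\end{align}
where $\delta\in[0,1]$, $p_c$ is continuous, and $p_d$ is discrete. We generate $Z$ together with a $\mathsf{Bernoulli}(\delta)$ \textit{label} $\Theta$, drawing $Z$ from $p_c$ if $\Theta=1$ and from $p_d$ if $\Theta=0$. R\'enyi's formula identifies the weight $\delta$ with the RID.

\begin{proposition}[\cite{renyi}]\label{prop:renyi}
If $Z$ satisfies \eqref{eq:mix} and $\ud(Z)<\infty$, then $H(\floor{Z})<\infty$ and $d(Z)=\delta$.
\end{proposition}

For completeness, a short proof is included in the Appendix. This statement about a single sample is the only place where the proof of the main theorem uses that $p_d$ is discrete.

\section{Summary of the Results}
The whole argument is visible for two samples. Let $Z_1,Z_2$ be independent copies of $Z$, with $d(Z)=\delta$, and put $X_1=Z_1+Z_2$ and $X_2=Z_1-Z_2$. Reveal the two labels, which can only decrease entropy. If at least one label is $1$, then $X_1$ has a density. If both are $1$, then $X_2$ has a density even given $X_1$. This yields
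\begin{align}
\ld(X_1)\geq 2\delta-\delta^2,\qquad \ld(X_2|X_1)\geq\delta^2.
\end{align}
The right-hand sides add up to $2\delta$. A linear map increases quantized entropy by at most a constant, so no more than $2\delta$ is available, and both bounds are tight.

Section \ref{sec:dens} makes the statements about densities precise. Section \ref{sec:polar} iterates them to prove the polarization theorem, and Section \ref{sec:multi} treats two terminals.

\section{Conditional Densities and the RID}\label{sec:dens}
\begin{definition}
We say that $W$ is \textit{$e$-continuous given $S$} if there is a Borel set $\clG$ with $\bP[S\in\clG]=e$ such that, for $s\in\clG$, the variable $W$ has a (jointly measurable) conditional density $f(w|s)$ given $S=s$. Nothing is assumed for $s\notin\clG$.
\end{definition}

For example, the variable $Z$ in \eqref{eq:mix} is $\delta$-continuous given its label $\Theta$.

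\begin{lemma}\label{lem:lower}
If $W$ is $e$-continuous given $S$, then $\ld(W|S)\geq e$.
\end{lemma}
\begin{proof}
Fix $K>0$ and let $T$ be the indicator of the event $\{S\in\clG,\ f(W|S)\leq K\}$. Cells have length $1/q$, so $\bP[\quant{W}_q=x,\,T=1\,|\,S]\leq K/q$ for every $x$. Keeping only the terms with $T=1$ in the definition of entropy, we get
\begin{align*}
H(\quant{W}_q|S)+1\geq H(\quant{W}_q,T|S)\geq \bP[T=1]\log\frac{q}{K}.
\end{align*}
Thus $\ld(W|S)\geq\bP[T=1]$, which tends to $e$ as $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $W$ be $e$-continuous given $S$, and let $(\check W,\check S)$ be an independent copy of $(W,S)$. Then:
\begin{itemize}
\item $W+\check W$ is $(2e-e^2)$-continuous given $(S,\check S)$;
\item $W-\check W$ is $e^2$-continuous given $(S,\check S,W+\check W)$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition on $(S,\check S)=(s,\check s)$, which leaves $W$ and $\check W$ independent. If $s\in\clG$, their sum has the density $x\mapsto\bE[f(x-\check W|s)\,|\,\check S=\check s]$, and the case $\check s\in\clG$ is symmetric. At least one of these cases occurs with probability $2e-e^2$.

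Both occur with probability $e^2$. The sum and the difference then have the joint density
\begin{align*}
g(x,y)=\tfrac12\,f\big(\tfrac{x+y}{2}\,\big|\,s\big)\,f\big(\tfrac{x-y}{2}\,\big|\,\check s\big).
\end{align*}
So, for almost every value $x$ of the sum, the difference has the conditional density $g(x,y)/\!\int g(x,t)\,dt$.
\end{proof}

\section{Polarization of the RID}\label{sec:polar}
\subsection{Basic Definitions and Results}\label{sec:basic}
Let $N=2^n$. As in \cite{HA}, set $\bH_1=[1]$ and, if $\sfh_i$ is row $i$ of $\bH_N$, let rows $2i-1$ and $2i$ of $\bH_{2N}$ be
\begin{align}\label{eq:had}
[\sfh_i,\ \sfh_i]\quad\text{and}\quad[\sfh_i,\ -\sfh_i].
\end{align}
The standard Hadamard matrix $\bH_2^{\otimes n}$ interleaves the two halves of each row instead of concatenating them. It therefore differs from $\bH_N$ by a permutation of the columns, which has no effect for an i.i.d.\ source.

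\begin{definition}
The \textit{erasure probabilities} with initial value $\delta$ are given by $e_0(1)=\delta$ and, for $i\in[2^n]$,
\begin{equation}\label{eq:bec}
\begin{aligned}
e_{n+1}(2i-1)&=2e_n(i)-e_n(i)^2,\\
e_{n+1}(2i)&=e_n(i)^2.
\end{aligned}
\end{equation}
Put $i_0=1$, and let independent fair coins choose $i_{n+1}$ from $\{2i_n-1,2i_n\}$. The \textit{erasure process} is $E_n=e_n(i_n)$.
\end{definition}

The two values in \eqref{eq:bec} have average $e_n(i)$. Hence
\begin{align}\label{eq:sum}
\sum_{i=1}^N e_n(i)=N\delta,
\end{align}
and $E_n$ is a martingale in $[0,1]$ with respect to the coins. We recall why it polarizes \cite{arikan}. Being bounded, it has an almost sure limit $E_\infty$ with mean $\delta$. Since $E_n(1-E_n)=|E_{n+1}-E_n|\to0$, this limit lies in $\{0,1\}$.

\subsection{RID Polarization}
\begin{theorem}[RID Polarization \cite{HA}]\label{thm:main}
Let $Z_1,Z_2,\dots$ be i.i.d.\ nonsingular random variables with $d(Z_1)=\delta\in[0,1]$. For $N=2^n$, let $X_1^N=\bH_NZ_1^N$. Then, for every $i\in[N]$, the RID $I_n(i)=d(X_i|X_1^{i-1})$ exists and equals $e_n(i)$. In particular, $I_n(i_n)$ is the erasure process with initial value $\delta$. It tends to $1$ with probability $\delta$ and to $0$ with probability $1-\delta$.
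\end{theorem}
\begin{proof}
\textit{Step 1: a lower bound on each term.} Generate the samples and their labels as i.i.d.\ pairs $(Z_j,\Theta_j)$. By Proposition \ref{prop:renyi}, $\bP[\Theta_j=1]=\delta$. We show by induction on $n$ that
\begin{align}\label{eq:claim}
X_i\text{ is $e_n(i)$-continuous given }(X_1^{i-1},\Theta_1^N).
\end{align}
For $n=0$, this is the definition of the label. To pass from $N$ to $2N$, let $W_1^N=\bH_NZ_1^N$ and $\check W_1^N=\bH_NZ_{N+1}^{2N}$. By \eqref{eq:had}, the transform of length $2N$ is
\begin{align*}
X_{2i-1}=W_i+\check W_i,\qquad X_{2i}=W_i-\check W_i.
\end{align*}
Conditioning on $(X_1^{2i-2},\Theta_1^{2N})$ is therefore the same as conditioning on
\begin{align*}
S=(W_1^{i-1},\Theta_1^N)\quad\text{and}\quad\check S=(\check W_1^{i-1},\Theta_{N+1}^{2N}).
\end{align*}
The pairs $(W_i,S)$ and $(\check W_i,\check S)$ are i.i.d., so Lemma \ref{lem:step} gives \eqref{eq:claim} for the indices $2i-1$ and $2i$. This completes the induction. Since conditioning reduces entropy, Lemma \ref{lem:lower} now yields
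\begin{align}\label{eq:lower}
\ld(X_i|X_1^{i-1})\geq\ld(X_i|X_1^{i-1},\Theta_1^N)\geq e_n(i).
\end{align}

\textit{Step 2: an upper bound on the sum.} The entries of $\bH_N$ are $\pm1$. Thus $\quant{Z_1^N}_q$ confines each $X_i$ to an interval of length $N/q$, which meets at most $N+1$ cells. Also, $X_1^{i-1}$ determines $\quant{X_1^{i-1}}_q$. The chain rule for Shannon entropy then gives
\begin{align}
\sum_{i=1}^N H(\quant{X_i}_q&|X_1^{i-1})\leq H(\quant{X_1^N}_q)\nonumber\\
&\leq N H(\quant{Z_1}_q)+N\log(N+1).\label{eq:budget}
\end{align}
Divide by $\log q$, let $q\to\infty$, and apply \eqref{eq:lower} to every term except the $i$-th. By \eqref{eq:sum},
\begin{align*}
\ud(X_i|X_1^{i-1})\leq N\delta-\sum_{j\neq i}e_n(j)=e_n(i).
\end{align*}
Together with \eqref{eq:lower}, this shows that $I_n(i)$ exists and equals $e_n(i)$. The limit of the erasure process was found in Section \ref{sec:basic}.
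\end{proof}

\begin{remark}
The proof needs no moments of $Z_1$, no regularity of $p_c$, and no bound on the entropy of $p_d$. Moreover, both steps remain valid if $p_d$ in \eqref{eq:mix} is replaced by an arbitrary distribution, provided that $d(Z_1)$ still equals the weight $\delta$ of $p_c$. \hfill$\Diamond$
\end{remark}

\section{Multi-terminal Polarization}\label{sec:multi}
The same two steps prove \cite[Theorem 7]{HA}. Let $\xi_1,\dots,\xi_k$ be independent nonsingular variables with finite RIDs, and let $U=\sfa\,\xi_1^k$ and $V=\sfb\,\xi_1^k$, where $\sfa,\sfb\in\bR^{1\times k}$. Take i.i.d.\ copies $(U_j,V_j)$ of $(U,V)$, and put $X_1^N=\bH_NU_1^N$ and $Y_1^N=\bH_NV_1^N$.

\begin{theorem}\label{thm:multi}
The RIDs $d(X_i|X_1^{i-1})$ and $d(Y_i|Y_1^{i-1},X_1^N)$ exist. They are the erasure probabilities with initial values $d(U)$ and $d(V|U)$, respectively.
\end{theorem}
\begin{proof}
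The statement about $X_i$ is the statement about $Y_i$ for the pair $(0,U)$, so we prove only the latter. Let $\clC\subseteq[k]$ be the set of indices $\ell$ for which $\xi_\ell$ has label $1$. Let $\Theta$ record $\clC$ and the values $\xi_\ell$ for $\ell\notin\clC$; it takes countably many values. Write $\sfa_\clC,\sfb_\clC$ for the restrictions of $\sfa,\sfb$ to $\clC$. Given $\Theta$, the coordinates in $\clC$ have a joint density, and there are three cases:
\begin{enumerate}
\item $\sfb_\clC=c\,\sfa_\clC$ for some $c$ (this includes $\clC=\emptyset$). Then $V=cU+r$, where $c$ and $r$ can be chosen as functions of $\Theta$.
\item $\sfa_\clC=0$ and $\sfb_\clC\neq0$. Then $U$ is constant and $V$ has a density.
\item $\sfa_\clC$ and $\sfb_\clC$ are linearly independent. Then $(U,V)$ has a joint density.
\end{enumerate}
Let $\delta$ be the total probability of the last two cases, so that $V$ is $\delta$-continuous given $(U,\Theta)$. We have $H(\floor{V})<\infty$, because $\floor{\xi_1^k}$ has finite entropy and confines $V$ to an interval of fixed length. Lemma \ref{lem:upper} in the Appendix, applied to the affine functions of the first case, gives $\ud(V|U)\leq\delta$. By Lemma \ref{lem:lower}, $d(V|U)=\delta$.

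Now repeat Step 1 with $V_j$ in place of $Z_j$ and $(U_j,\Theta_j)$ in place of $\Theta_j$. It gives $\ld(Y_i|Y_1^{i-1},U_1^N)\geq e_n(i)$. Repeat Step 2 with every entropy conditioned on $U_1^N$. The right-hand side of \eqref{eq:budget} becomes $NH(\quant{V}_q|U)+N\log(N+1)$, and we obtain $\ud(Y_i|Y_1^{i-1},U_1^N)\leq e_n(i)$. Finally, $U_1^N$ and $X_1^N$ determine each other.
\end{proof}

\section{Conclusion}
We derived the polarization of the RID from two observations. A sum of independent variables has a density when either summand does, and their difference has a density given the sum when both do. These ``or'' and ``and'' rules are the BEC recursion. Because that recursion preserves the mean, the lower bounds it produces are exact.

\appendix[Proof of Proposition \ref{prop:renyi}]
We prove the upper bound in R\'enyi's formula with side information, so that it also serves in Section \ref{sec:multi}.

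\begin{lemma}\label{lem:upper}
If $H(\floor{Z})<\infty$ and $g_1,g_2,\dots$ are Borel functions, then $\ud(Z|S)\leq\bP[Z\neq g_m(S)\text{ for all }m]$.
\end{lemma}
\begin{proof}
Fix a positive integer $K$. Let $T$ be the least $m\leq K$ with $Z=g_m(S)$, and let $T=0$ if there is none. Given $(S,T,\floor{Z})$, the variable $\quant{Z}_q$ is determined if $T\neq0$, and takes at most $q$ values otherwise. Hence
\begin{align*}
H(\quant{Z}_q|S)\leq H(\floor{Z})+\log(K+1)+\bP[T=0]\log q.
\end{align*}
Divide by $\log q$, let $q\to\infty$, and then let $K\to\infty$.
\end{proof}

Now let $Z$ be as in Proposition \ref{prop:renyi}. Since $\floor{Z}$ is a function of $\quant{Z}_q$ and $\ud(Z)<\infty$, we have $H(\floor{Z})<\infty$. Lemma \ref{lem:upper}, with constants $g_m$ running through the atoms of $p_d$, gives $\ud(Z)\leq\delta$. Lemma \ref{lem:lower} gives $\ld(Z)\geq\ld(Z|\Theta)\geq\delta$. Thus $d(Z)=\delta$. \hfill$\square$

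\end{document}
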